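\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\mm}{/\!/}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
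\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Exponents of nilpotence for $\E_\infty$-rings in characteristic $p^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By the May nilpotence theorem, a homotopy class of an $\E_\infty$-ring with trivial Hurewicz image is nilpotent. If $p=0$ in the ring, such a class is already zero. We show that for $k\geq 2$ the relation $p^k=0$ gives no bound on the exponent: there is a connective $\E_\infty$-ring of characteristic $p^k$ which contains, for every $N$, a class of order $p$ with trivial image in complex bordism and non-zero $N$-th power. More generally, no non-zero power operation vanishes on all classes with trivial Hurewicz image. We also show that the free $\E_\infty$-ring of characteristic $p^k$ has a non-zero module with trivial complex bordism. In particular, it is not nilpotent over $H\Z$ or $\MU$.
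\end{abstract}

\tableofcontents

\section{Introduction}
\subsection*{Overview}

Ordinary homology sees the homotopy groups of an $\E_\infty$-ring $B$ up to nilpotence. That is, every class $y$ in the kernel of the Hurewicz map $\pi_*B\to H_*(B;\Z)$ satisfies $y^N=0$ for some $N$. This was conjectured by May. For classes of prime order it follows from the method of Nishida~\cite{Nishida}, \cite[II.2]{BMMS}, with an exponent depending on the degree of $y$. The general case was proved by Mathew--Naumann--Noel~\cite{MNN15}. Their argument rests on the nilpotence theorem~\cite{DHS} and gives no value for $N$.

If a prime $p$ is zero in $\pi_0B$, the best possible bound holds. By theorems of Steinberger~\cite[III.4.1]{BMMS} and Hopkins--Mahowald (see~\cite{ACB}), the ring $B$ is then an $H\F_p$-module, so $N=1$. If only $p^k=0$, then $B$ still resembles $H\F_p$ chromatically: it is $K(n)$-acyclic for all finite $n$~\cite{MNN15}. For connective rings, results of this kind can be read as vanishing curves of asymptotically zero slope in the Adams spectral sequence, see~\cite{Mathew}. It is natural to hope for a horizontal line instead. Write
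\[ R_k:=\Sph\mm p^k \]
for the $\E_\infty$-cofiber of $p^k$, the free $\E_\infty$-ring in which $p^k=0$. The quantitative form of May's conjecture in finite characteristic is the following.

\begin{question}\label{q}
Fix a prime $p$ and an integer $k\geq 2$.
\begin{enumerate}
\item Is there an $N$ such that $y^N=0$ for every class $y$ in the Hurewicz kernel of every $\E_\infty$-ring with $p^k=0$?
\item Is $R_k$ nilpotent over $H\Z$, i.e.\ in the thick $\otimes$-ideal generated by $H\Z$? Is it at least Bousfield equivalent to $H\F_p$?
\end{enumerate}
\end{question}

Nilpotence over $H\Z$ would give a bound as in (1). We answer both parts negatively, for every $p$ and every $k\geq 2$. For (1), it does not help to replace homology by complex bordism, nor to assume that the ring is complex oriented.

\begin{thmx}[Theorem~\ref{thm:exponents}]\label{thmA}
Let $k\geq 2$. There is a connective $\E_\infty$-ring $B$ with finite homotopy groups in each degree and $\pi_0B=\Z/p^k$, together with classes $y_1,y_2,\ldots\in\pi_*B$ of order $p$, such that each $y_N$ maps to zero in $\MU_*B$ and
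\[ y_N^N\neq 0. \]
There is also an $\E_\infty$-$\MU$-algebra with the same properties, with $\MU_*B$ replaced by $H_*(B;\Z)$.
\end{thmx}

The $N$-th power plays no special role. For a finite spectrum $X$, a class $w$ in the homotopy groups of the free $\E_\infty$-$R_k$-algebra $R_k\{X\}$ is a power operation. It takes a map $y\colon X\to B$ into an $\E_\infty$-$R_k$-algebra to a class $w(y)\in\pi_*B$.

\begin{thmx}[Theorem~\ref{thm:operations}]\label{thmB}
Let $k\geq 2$, let $X$ be a finite spectrum and let $w\in\pi_*R_k\{X\}$ be non-zero. Then there are an $\E_\infty$-$R_k$-algebra $B$ and a map $y\colon X\to B$ such that $X\to B\to \MU\otimes B$ is null and $w(y)\neq 0$.
\end{thmx}

Thus, although each class in the Hurewicz kernel is nilpotent, these classes satisfy no common identity beyond those which hold for all classes. The answer to part (2) is as follows.

\begin{thmx}[Theorem~\ref{thm:bousfield}]\label{thmC}
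For $k\geq 2$, there is a non-zero $R_k$-module $M$ with $\MU\otimes M\simeq 0$, and there are strict inequalities of Bousfield classes
\[ \langle H\F_p\rangle<\langle \MU\otimes R_k\rangle<\langle R_k\rangle. \]
\end{thmx}

Together these results settle the question in every finite characteristic.

\begin{corollary}[Corollary~\ref{cor:squarefree}]
Let $m\geq1$. The Hurewicz kernels of $\E_\infty$-rings with $m=0$ have a common exponent of nilpotence if and only if $m$ is squarefree.
\end{corollary}

We know of no earlier answer to either part of Question~\ref{q}. Theorem~\ref{thmC} has a short proof, which adapts classical arguments of Margolis~\cite{Margolis}, Lin~\cite{Lin} and Ravenel~\cite[\S3]{Ravenel}, and it may have been noticed by experts. The main content is in Theorems~\ref{thmA} and~\ref{thmB}. These do not follow formally from Theorem~\ref{thmC}, because an ideal can fail to be nilpotent while all of its elements have the same exponent. Riedel~\cite{Riedel} shows that this happens for the nilradical of $\pi_0$ of a nullstellensatzian $\E_\infty$-$\F_p$-algebra when $p$ is odd.

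Our examples lie in degrees tending to infinity with $N$. For connective rings this is unavoidable (Remark~\ref{rem:degree}). We do not determine how fast the exponent grows with the degree.

\subsection*{Strategy and methods}

Our argument resembles Riedel's construction of nilpotent classes which no $\E_\infty$-map can kill~\cite{Riedel}. He passes to the universal example $\F_p\{x\}\mm x^p$ and filters this $\E_\infty$-cofiber by the power operations on $x^p$. By the Cartan formula, most of these operations are null already. The cofiber is therefore close to a free algebra, and classes survive which one would expect to die. We use none of his theorems, but we study two similar cofibers, over the sphere instead of $\F_p$.

The first cofiber is $R_k$, with the nilpotent class $p$ in the role of $x$. The total power operation is multiplicative, so its value on $p^k$ has Adams filtration at least $k$. This suggests that for $k\geq 2$ the Steenrod algebra cannot tell $R_k$ from the cofiber of the zero class, and that is indeed so.

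\begin{proposition}[Proposition~\ref{prop:split}]
For $k\geq 2$, the mod $p$ cohomology of $R_k$ is isomorphic, as a module over the Steenrod algebra, to that of the free algebra $\Sph\{S^1\}$.
\end{proposition}

In particular the module is unstable, whereas for $k=1$ it is free. We deduce that there are no non-zero maps from $\MU$ to $R_k\otimes BG_+$, in any degree and for any finite group $G$. The case of the trivial group already yields Theorem~\ref{thmC}.

The second cofiber is the universal ring containing a class with trivial Hurewicz image. Write $\MU$ as a colimit of finite spectra $H_n$. A class $y\in \pi_0B$ vanishes in $\MU_*B$ exactly when the composite $H_n^\vee\to\Sph\xrightarrow{y}B$ is null for some $n$. So the universal examples are the $\E_\infty$-cofibers
\[ R_k\{y\}\mm\bigl(H_n^\vee\to \Sph\xrightarrow{y} R_k\{y\}\bigr). \]
Their arity filtrations show that the only things which can kill $y^N$ are the extended powers $D_j(\Sigma H_n^\vee)$ with $1\leq j\leq N$. We show that these disappear as $n$ grows.

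\begin{proposition}[Special case of Proposition~\ref{prop:tower}]
For $k\geq 2$ and $j\geq 1$ we have $\lim_n R_k\otimes D_j(\Sigma H_n^\vee)\simeq 0$.
\end{proposition}

The difficulty is that the spectra $H_n^\vee$ are not uniformly bounded below, so the limit cannot simply be moved inside the homotopy orbits. We get around this by an induction over subgroups, of the kind used in work on the Segal conjecture~\cite{Carlsson}. It reduces the claim to a functor which is exact in $H_n^\vee$, as the Tate power is in~\cite[III.1]{NS}. The Segal conjecture itself is not needed.

\subsection*{Outline}

Section~\ref{sec:prelim} collects what we need about $\E_\infty$-cofibers, extended powers and geometric fixed points. In Section~\ref{sec:free} we compute the cohomology of $R_k$ and deduce the vanishing of maps into it. In Section~\ref{sec:main} we analyze the universal classes with trivial Hurewicz image and prove the three main theorems.

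\subsection*{Conventions}
\begin{enumerate}
\item We work in the $\infty$-category $\Sp$ of spectra, with unit $\Sph$ and mapping spectra $\map(X,Y)$. The dual of a finite spectrum $X$ is $X^\vee$.
\item We write $D_j(X)=(X^{\otimes j})_{h\Sigma_j}$. The free $\E_\infty$-algebra on $X$ over an $\E_\infty$-ring $Y$ is $Y\{X\}=\bigoplus_{j\geq 0}Y\otimes D_j(X)$.
\item A spectrum has \emph{finite type} if it is bounded below with finitely generated homotopy groups. It has \emph{$p$-finite type} if in addition these groups are finite $p$-groups.
\item Unless coefficients are indicated, $H_*$ and $H^*$ denote mod $p$ homology and cohomology. We write $\cA$ for the Steenrod algebra, $\cE\subseteq\cA$ for the exterior algebra on the Milnor primitives $Q_0,Q_1,\ldots$, and $\cP=\cA\mm\cE$ for the quotient Hopf algebra. All modules are graded.
\end{enumerate}

\section{Cofibers and extended powers}\label{sec:prelim}

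The material in this section is standard. We first record the arity filtrations and a form of James periodicity, which takes the place of the shearing used in~\cite{Riedel}. We then recall two facts from equivariant homotopy theory.

\subsection{Arity filtrations}

Let $B$ be an $\E_\infty$-ring and let $v\colon X\to B$ be a map of spectra. The \emph{$\E_\infty$-cofiber} $B\mm v$ is the pushout of the two $B$-algebra maps $B\{X\}\to B$ classified by $v$ and by $0$.

Let $L_B$ be the left adjoint to the forgetful functor from $\E_\infty$-$B$-algebras to $B$-modules under $B$. It commutes with base change, and $L_B(B\oplus B\otimes X)\simeq B\{X\}$. As it preserves pushouts, we have $B\mm v\simeq L_B(B/v)$, where $B/v$ is the cofiber of the $B$-linear map $B\otimes X\to B$.

\begin{lemma}\label{lem:filtration}
\leavevmode
\begin{enumerate}
\item Let $W\to X\to Z$ be a cofiber sequence. The cofiber of $D_N(X)\to D_N(Z)$ has a finite filtration, natural in the map $W\to X$, with layers
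\[ D_{N-j}(X)\otimes D_j(\Sigma W),\qquad 1\leq j\leq N. \]
\item For $v\colon X\to\Sph$, the spectrum $\Sph\mm v$ has an exhaustive increasing filtration with layers $D_j(\Sigma X)$ for $j\geq 0$. Its first two stages are $\Sph$ and $\Sph/v$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), consider the filtered spectrum which is $0$ in negative filtration, $X$ in filtration $0$ and $Z$ in positive filtration. Its associated graded is $X\oplus\Sigma W$, with $\Sigma W$ in weight one. The underlying spectrum and the associated graded are symmetric monoidal, colimit preserving functors, so both commute with $D_N$. The weight $j$ part of $D_N(X\oplus \Sigma W)$ is the stated layer.

For (2), filter $\Sph\to\Sph/v$ in the same way and apply the analogue of $L_\Sph$ in filtered spectra. The associated graded is $L_\Sph(\Sph\oplus\Sigma X)=\Sph\{\Sigma X\}$.
\end{proof}

\begin{lemma}\label{lem:periodicity}
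Let $Y$ be a connective spectrum and $Z$ a finite spectrum. Suppose that $z\in\pi_0(Y\otimes Z^{\otimes N})$ has non-zero image in $\pi_0(Y\otimes D_N(Z))$. Then for arbitrarily large $a$, the suspension of $z$ in $\pi_{aN}(Y\otimes(\Sigma^aZ)^{\otimes N})$ has non-zero image in $\pi_{aN}(Y\otimes D_N(\Sigma^aZ))$.
\end{lemma}
\begin{proof}
Let $\rho$ be the permutation representation of $\Sigma_N$. Then $Y\otimes D_N(\Sigma^aZ)$ is the colimit over $B\Sigma_N$ of the local system $Y\otimes S^{a\rho}\otimes Z^{\otimes N}$. Choose $c\geq0$ such that $Z$ is $(-c)$-connective. Let $K$ be the $(Nc+1)$-skeleton of a CW model of $B\Sigma_N$ with finite skeleta. For every $a\geq0$ the local system is $(aN-Nc)$-connective, so restricting the colimit to $K$ does not change $\pi_{aN}$.

The homotopy groups of $B\mathrm{GL}_1\Sph$ are finite, so the group $[K,B\mathrm{GL}_1\Sph]$ is finite. If $a$ is a multiple of its order, then $S^{a\rho}$ is equivalent over $K$ to the constant local system $S^{aN}$. At the base point this equivalence is $\pm1$. We obtain an isomorphism
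\[ \pi_{aN}(Y\otimes D_N(\Sigma^aZ))\cong\pi_0(Y\otimes D_N(Z)) \]
which matches the two images of $z$ up to sign.
\end{proof}

\subsection{Recollections on geometric fixed points}

Let $G$ be a finite group. By a \emph{finite $G$-spectrum} we mean a compact, or equivalently dualizable, genuine $G$-spectrum. These form the thick subcategory generated by the orbits $G/K_+$, and each orbit is self-dual. We use the following properties of the geometric fixed point functor $\Phi^G$.

\begin{proposition}\label{prop:equivariant}
\leavevmode
\begin{enumerate}
\item Let $\Psi$ be an exact functor from finite $G$-spectra to spectra such that $\Psi(G/K_+)\simeq0$ for all proper subgroups $K\subsetneq G$. Then $\Psi(Z)\simeq\Phi^G(Z)\otimes\Psi(\Sph)$, naturally in $Z$.
\item Let $T$ be a finite $G$-set. The functor $X\mapsto X^{\otimes T}$ lifts to a functor from finite spectra to finite $G$-spectra, and $\Phi^G(X^{\otimes T})\simeq X^{\otimes T/G}$ naturally in $X$.
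\end{enumerate}
\end{proposition}
\begin{proof}
The functor $\Phi^G$ identifies $\Sp$ with the localization of $G$-spectra away from the orbits $G/K_+$ with $K$ proper~\cite[II.9]{LMS}, \cite[\S6]{MNN17}. On compact objects it is therefore the Verdier quotient by these orbits, up to idempotent completion. An exact functor from finite spectra to spectra is given by tensoring with its value on $\Sph$. This proves (1).

The lift in (2) is the indexed smash product of Hill--Hopkins--Ravenel. It is symmetric monoidal and so preserves dualizable objects. The last equivalence is their diagonal isomorphism~\cite[Appendix B]{HHR}, applied to each orbit of $T$.
\end{proof}

\section{The free $\E_\infty$-ring of characteristic $p^k$}\label{sec:free}

From now on we fix a prime $p$ and an integer $k\geq 2$, and we write $R=R_k$. By Lemma~\ref{lem:filtration}, the ring $R$ is connective of finite type with $\pi_0R=\Z/p^k$. Hence it has $p$-finite type, and so does its tensor product with any spectrum of finite type.

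We show that $R$ has the cohomology of a suspension spectrum, and conclude that it receives no maps from $\MU$.

\subsection{The cofiber is free in homology}

\begin{proposition}\label{prop:split}
There is an isomorphism of $\cA$-modules
\[ H^*R\cong H^*\Sph\{S^1\}\cong\bigoplus_{m\geq0}H^*D_m(S^1). \]
\end{proposition}
\begin{proof}
Write $H=H\F_p$ and let $\sigma\in H_1(\Sph/p^k)$ be a generator. The unit and $\sigma$ define an equivalence $H\oplus\Sigma H\simeq H\otimes\Sph/p^k$ of $H$-modules under $H$. Applying $L_H$ gives an equivalence of $\E_\infty$-$H$-algebras
\[ \varphi\colon H\{S^1\}\xrightarrow{\ \sim\ }H\otimes R \]
which takes the generator to the image of $\sigma$.

Since $k\geq2$, the Bockstein on $\Sph/p^k$ is zero. So $\sigma$ is primitive for the coaction of the dual Steenrod algebra, meaning that its images in $\pi_1(H\otimes H\otimes\Sph/p^k)$ under the two unit maps $H\to H\otimes H$ agree. Extending scalars along these two maps turns $\varphi$ into two maps of $\E_\infty$-$(H\otimes H)$-algebras
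\[ (H\otimes H)\{S^1\}\longrightarrow H\otimes H\otimes R. \]
They agree on the generator, so they are homotopic. This says that $\pi_*\varphi$ commutes with the coactions. Dualizing gives the claim.
\end{proof}

Say that a bounded below graded vector space $U$ has \emph{polynomial growth} if $\sum_{i\leq n}\dim U^i$ is bounded by a polynomial in $n$.

\begin{corollary}\label{cor:small}
For every finite group $G$, the $\cA$-module $H^*(R\otimes BG_+)$ is a direct sum of unstable modules of polynomial growth.
\end{corollary}
\begin{proof}
The summands are the modules $H^*(D_m(S^1)\otimes BG_+)$. Each is the reduced cohomology of a Thom space over $B(\Sigma_m\times G)$, hence is unstable. Up to a shift, it is the cohomology of $\Sigma_m\times G$ with coefficients in a one-dimensional module. This is a finitely generated module over a finitely generated graded commutative algebra~\cite{Evens}, so it has polynomial growth.
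\end{proof}

\subsection{Maps from $\MU$ and $H\Z$}

The modules just described are too small to map non-trivially to $\cA$ or $\cP$. Part (1) of the next lemma goes back to Adams--Margolis~\cite{AM}.

\begin{lemma}\label{lem:algebra}
\leavevmode
\begin{enumerate}
\item If $\Gamma$ is $\cA$ or $\cP$, then $\Ext^s_\Gamma(U,\Gamma)=0$ for every $\Gamma$-module $U$ and every $s>0$.
\item No non-zero element of $\cA$ is annihilated by all sufficiently long products of Milnor primitives.
\item No non-zero submodule of $\cP$ has polynomial growth.
\end{enumerate}
\end{lemma}
\begin{proof}
The algebra $\Gamma$ is the union of its standard finite-dimensional sub-Hopf algebras $\Gamma_r$, and it is free over each of them~\cite{MM}. So its graded dual $\Gamma^*$ is injective over the Frobenius algebra $\Gamma_r$, and hence projective over it. Since $\Tor^\Gamma=\colim_r\Tor^{\Gamma_r}$, the module $\Gamma^*$ is flat over $\Gamma$. As $\Ext^s_\Gamma(U,\Gamma)$ is the dual of $\Tor_s^\Gamma(\Gamma^*,U)$, this proves (1).

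For (2), recall that $\cA$ is free as a left $\cE$-module. The coordinates of a non-zero element involve only finitely many $Q_i$. Any product of distinct Milnor primitives not among these acts non-trivially on it.

For (3), let $0\neq a\in\cP_r$ be homogeneous. By freeness we have $\cP a\cong\cP\otimes_{\cP_r}\cP_ra$. As a graded vector space, this contains a shift of $\cP\otimes_{\cP_r}\F_p$. The dual of the latter is a polynomial algebra on infinitely many generators of positive degree, which does not have polynomial growth.
\end{proof}

\begin{proposition}\label{prop:null}
For every finite group $G$ we have
\[ \map(\MU,\,R\otimes BG_+)\simeq0\qquad\text{and}\qquad\map(H\Z,\,\MU\otimes R\otimes BG_+)\simeq0. \]
\end{proposition}
\begin{proof}
A spectrum $W$ of $p$-finite type is the limit of its $H\F_p$-Adams tower. So for $X$ of finite type, the Adams spectral sequence
\[ \Ext_{\cA}(H^*W,H^*X)\Longrightarrow\pi_*\map(X,W) \]
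converges conditionally. If its $E_2$-page vanishes, then so does $\map(X,W)$, by~\cite[Theorem 7.1]{Boardman}.

For the first claim, recall that $H^*\MU$ is a free $\cP$-module of finite type, hence a product of shifts of $\cP$. By Corollary~\ref{cor:small}, it suffices to show that $\Ext^*_\cA(U,\cP)=0$ whenever $U$ has polynomial growth. The change of rings spectral sequence for $\cA\to\cP$ collapses by Lemma~\ref{lem:algebra}(1), and gives
\[ \Ext_\cA^t(U,\cP)\cong\Hom_\cP(\Tor^\cA_t(\cP,U),\cP). \]
We have $\Tor_t^\cA(\cP,U)\cong\Tor_t^\cE(\F_p,U)$, which we compute with the Koszul resolution. It is a subquotient of $V_t\otimes U$, where $V_t$ has as a basis the monomials of length $t$ in variables of degrees $2p^i-1$, $i\geq0$. There are $O((\log n)^t)$ such monomials of degree at most $n$. Thus $\Tor_t^\cA(\cP,U)$ has polynomial growth, and by Lemma~\ref{lem:algebra}(3) it has no non-zero map to $\cP$.

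For the second claim, put $W=\MU\otimes R\otimes BG_+$. The Milnor primitives act as derivations, and they act trivially on $H^*\MU$, which is concentrated in even degrees. A product of $d$ distinct Milnor primitives has excess $d$~\cite{Kraines}, so it kills all classes of degree less than $d$ in an unstable module. By Corollary~\ref{cor:small}, every element of $H^*W$ is therefore annihilated by all sufficiently long products of Milnor primitives. Parts (1) and (2) of Lemma~\ref{lem:algebra} now give $\Ext^*_\cA(H^*W,\cA)=0$, and so $\map(H\F_p,W)\simeq0$. This means that $p$ acts invertibly on $\map(H\Z,W)$. But this spectrum is an $R$-module, so $p^k$ acts by zero, and it vanishes.
\end{proof}

\section{Classes with trivial Hurewicz image}\label{sec:main}

We first upgrade Proposition~\ref{prop:null} to a statement about extended powers. This controls the second $\E_\infty$-cofiber from the introduction and gives Theorem~\ref{thmB}. Theorems~\ref{thmA} and~\ref{thmC} are proved in the last subsection. The two cases of Proposition~\ref{prop:null} can be treated together.

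\begin{setting}\label{setting}
Let $(H,Y)$ be one of the pairs $(\MU,\,R)$ and $(H\Z,\,\MU\otimes R)$. Choosing a cell structure, write $H$ as the colimit of a sequence of finite spectra
\[ \Sph\to H_0\to H_1\to H_2\to\cdots \]
under the unit. Dualizing gives a tower $(H_n^\vee)_n$ of spectra over $\Sph$.
\end{setting}

In both cases, $Y$ is a connective $\E_\infty$-ring of $p$-finite type with $\pi_0Y=\Z/p^k$. Moreover, for every finite group $G$, every finite $G$-spectrum $Z$ and every $j\geq1$, we have
\begin{equation}\label{eq:null}
\map(H^{\otimes j},\,Y\otimes Z_{hG})\simeq0.
\end{equation}
Indeed, by adjunction it suffices to treat $j=1$. The $Z$ for which the claim holds form a thick subcategory. It contains the orbits by Proposition~\ref{prop:null}, since $(G/K_+)_{hG}=BK_+$.

\subsection{Extended powers of the dual tower}

\begin{proposition}\label{prop:tower}
In Setting~\ref{setting}, let $G$ be a finite group, $T$ a non-empty finite $G$-set and $Z$ a finite $G$-spectrum. Then
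\[ \lim_n\ Y\otimes\bigl((H_n^\vee)^{\otimes T}\otimes Z\bigr)_{hG}\simeq0. \]
\end{proposition}
\begin{proof}
We use induction on the order of $G$. Denote the limit by $\Lambda(Z)$. It is an exact functor of $Z$. For a proper subgroup $K\subsetneq G$, the spectrum $\Lambda(G/K_+)$ is the corresponding limit for the group $K$, the $K$-set $T$ and $Z=\Sph$. This vanishes by induction. It remains to show that $\Lambda(\Sph)\simeq0$.

Let $V$ be the reduced real regular representation of $G$. Then $V^G=0$, while $V^K\neq0$ for all proper subgroups $K$. The unit sphere $S(rV)$ is a finite $G$-CW complex without $G$-fixed points. Hence $S(rV)_+$ and its dual lie in the thick subcategory generated by the orbits $G/K_+$ with $K$ proper. The cofiber sequence
\[ S^{-rV}\longrightarrow\Sph\longrightarrow (S(rV)_+)^\vee \]
shows that $\Lambda(S^{-rV})\to\Lambda(\Sph)$ is an equivalence for all $r\geq0$. Passing to the limit over $r$ and exchanging the two limits, we obtain
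\begin{equation}\label{eq:swap}
\Lambda(\Sph)\simeq\lim_n\Psi\bigl((H_n^\vee)^{\otimes T}\bigr),\qquad\text{where}\quad \Psi(Z'):=\lim_r\ Y\otimes(Z'\otimes S^{-rV})_{hG}.
\end{equation}

The functor $\Psi$ is exact on finite $G$-spectra. For a proper subgroup $K$, the inclusion $S^0\to S^V$ is $K$-equivariantly null, because $V^K\neq0$. So all maps in the tower defining $\Psi(G/K_+)$ are null, and $\Psi(G/K_+)\simeq0$. Let $j\geq1$ be the number of orbits of $T$. Proposition~\ref{prop:equivariant} gives an equivalence
\[ \Psi\bigl((H_n^\vee)^{\otimes T}\bigr)\simeq (H_n^\vee)^{\otimes j}\otimes\Psi(\Sph)\simeq\map(H_n^{\otimes j},\Psi(\Sph)), \]
natural in $n$. Since $\colim_nH_n^{\otimes j}\simeq H^{\otimes j}$, substituting into~\eqref{eq:swap} yields
\[ \Lambda(\Sph)\simeq\map(H^{\otimes j},\Psi(\Sph))\simeq\lim_r\ \map\bigl(H^{\otimes j},\,Y\otimes(S^{-rV})_{hG}\bigr). \]
Every term on the right vanishes by~\eqref{eq:null}.
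\end{proof}

\subsection{The universal example}

\begin{construction}\label{cons:universal}
Let $C_n$ be the cofiber of $H_n^\vee\to\Sph$. These finite spectra form a tower under $\Sph$. For a finite spectrum $X$, put
\[ B_n(X):=Y\{X\otimes C_n\}. \]
This is the $\E_\infty$-cofiber of the map $X\otimes H_n^\vee\to X\to Y\{X\}$. Let
\[ \iota_n\colon X\to X\otimes C_n\to B_n(X) \]
be the tautological map.

The map $X\to H_n\otimes X\otimes C_n$ is adjoint to the null composite $X\otimes H_n^\vee\to X\to X\otimes C_n$, so it is null. Hence the Hurewicz image $X\to H\otimes B_n(X)$ of $\iota_n$ is null.
\end{construction}

In each fixed arity, the relations imposed on $B_n(X)$ have no effect in the limit.

\begin{proposition}\label{prop:limit}
For every finite spectrum $X$ and every $N\geq0$, the natural map
\[ \pi_*\bigl(Y\otimes D_N(X)\bigr)\longrightarrow\lim_n\ \pi_*\bigl(Y\otimes D_N(X\otimes C_n)\bigr) \]
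is an isomorphism.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:filtration}(1) to the cofiber sequences $X\otimes H_n^\vee\to X\to X\otimes C_n$. The cofiber of $Y\otimes D_N(X)\to Y\otimes D_N(X\otimes C_n)$ acquires a finite filtration, natural in $n$, with layers
\[ Y\otimes D_{N-j}(X)\otimes D_j(\Sigma X\otimes H_n^\vee)\simeq Y\otimes\bigl((H_n^\vee)^{\otimes T}\otimes Z\bigr)_{hG},\qquad1\leq j\leq N. \]
Here $G=\Sigma_{N-j}\times\Sigma_j$ acts on $T=\{1,\ldots,j\}$ through its second factor, and
\[ Z=X^{\otimes(N-j)}\otimes(\Sigma X)^{\otimes j} \]
is a finite $G$-spectrum by Proposition~\ref{prop:equivariant}(2). By Proposition~\ref{prop:tower}, each layer has trivial limit over $n$. Therefore
\[ Y\otimes D_N(X)\simeq\lim_n\ Y\otimes D_N(X\otimes C_n). \]
Each spectrum in this tower has $p$-finite type. So the towers of homotopy groups consist of finite groups and have no $\lim^1$.
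\end{proof}

\begin{theorem}\label{thm:operations}
In Setting~\ref{setting}, let $X$ be a finite spectrum and let $w\in\pi_*Y\{X\}$ be non-zero. Then $w(\iota_n)\in\pi_*B_n(X)$ is non-zero for all sufficiently large $n$, although $\iota_n$ has trivial Hurewicz image in $H\otimes B_n(X)$.
\end{theorem}
\begin{proof}
By definition, $w(\iota_n)$ is the image of $w$ under the map $Y\{X\}\to Y\{X\otimes C_n\}$, which respects the decompositions by arity. Some arity component of $w$ is non-zero. By Proposition~\ref{prop:limit}, its image is non-zero for some $n$, and hence for all larger $n$.
\end{proof}

For $(H,Y)=(\MU,R)$ this is Theorem~\ref{thmB}.

\subsection{Exponents and Bousfield classes}

The rings $B_n(X)$ need not be connective. We correct this by suspending the generator.

\begin{theorem}\label{thm:exponents}
In Setting~\ref{setting}, there is a connective $\E_\infty$-$Y$-algebra $B$ of $p$-finite type with $\pi_0B=\Z/p^k$, together with classes $y_N\in\pi_*B$ of order $p$ for $N\geq1$, such that $y_N$ maps to zero in $\pi_*(H\otimes B)$ and $y_N^N\neq0$.
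\end{theorem}
\begin{proof}
Fix $N\geq1$. Let $X=\Sph/p$, and let $x\in\pi_0Y\{X\}$ be the class of the bottom cell. Its power $x^N$ generates the group $\pi_0(Y\otimes D_N(X))\cong\Z/p$, so it is non-zero.

By Theorem~\ref{thm:operations}, there is an $n$ such that $x^N$ has non-zero image in $Y\otimes D_N(Z)$, where $Z=X\otimes C_n$. Let $u\in\pi_0Z$ be the image of the bottom cell of $X$. Then $pu=0$, and $u$ maps to zero in $\pi_0(H\otimes Z)$ by Construction~\ref{cons:universal}.

Apply Lemma~\ref{lem:periodicity} to the class $1\otimes u^{\otimes N}$. We find an $a$ such that $Z_N:=\Sigma^aZ$ is $N$-connective and the class $u_N:=\Sigma^au$ has non-zero $N$-th power in $Y\{Z_N\}$.

Now let $N$ vary and put
\[ B=Y\Bigl\{\bigoplus_{N\geq1}Z_N\Bigr\}. \]
The sum is $1$-connective of finite type. So $B$ is connective of $p$-finite type, and $\pi_0B=\pi_0Y=\Z/p^k$. Let $y_N\in\pi_*B$ be the image of $u_N$. It is killed by $p$ and has trivial image in $\pi_*(H\otimes B)$, because the same holds for $u_N$. Since $Y\{Z_N\}$ is a retract of $B$ as a ring, we have $y_N^N\neq0$.
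\end{proof}

The two pairs of Setting~\ref{setting} give the two statements of Theorem~\ref{thmA}.

\begin{remark}\label{rem:degree}
The degrees of the $y_N$ must tend to infinity. Let $B$ be a connective $\E_\infty$-ring with $p^k=0$, and let $y\in\pi_dB$ have trivial integral Hurewicz image. Let $H_n$ be the $(d+1)$-skeleton of $H\Z$. Then $y$ already vanishes in $\pi_d(H_n\otimes B)$. So $y$ is the image of the tautological class under an $\E_\infty$-map $R\{\Sigma^dC_n\}\to B$. The tautological class is nilpotent by~\cite{MNN15}. Hence for connective rings there is an exponent depending only on $p$, $k$ and $d$. Theorem~\ref{thm:exponents} says that it is unbounded in $d$.
\end{remark}

\begin{theorem}\label{thm:bousfield}
In Setting~\ref{setting}, the Brown--Comenetz dual $IY$ is a non-zero $Y$-module with $H\otimes IY\simeq0$. Consequently,
\[ \langle H\F_p\rangle<\langle\MU\otimes R\rangle<\langle R\rangle. \]
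\end{theorem}
\begin{proof}
Recall that $I$ is the functor on spectra with $\pi_iIW=\Hom(\pi_{-i}W,\mathbb{Q}/\Z)$. The homotopy groups of $Y$ are finite, so $Y\simeq IIY$. By Proposition~\ref{prop:null} for the trivial group,
\[ I(H\otimes IY)\simeq\map(H,IIY)\simeq\map(H,Y)\simeq0. \]
Hence $H\otimes IY\simeq0$. On the other hand, $IY$ is a non-zero $Y$-module, so it is a retract of $Y\otimes IY$ and is not $Y$-acyclic.

The ring maps $R\to\MU\otimes R\to H\F_p$ give the weak inequalities. The spectrum $IR$ is $(\MU\otimes R)$-acyclic but not $R$-acyclic. The spectrum $I(\MU\otimes R)$ is $H\F_p$-acyclic but not $(\MU\otimes R)$-acyclic. So both inequalities are strict.
\end{proof}

We finish with the resulting classification.

\begin{corollary}\label{cor:squarefree}
For an integer $m\geq1$, the following are equivalent.
\begin{enumerate}
\item The integer $m$ is squarefree.
\item The integral Hurewicz map is injective for every $\E_\infty$-ring with $m=0$.
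\item There is an $N$ such that, in every connective $\E_\infty$-ring $B$ with $m=0$, each class $y$ in the kernel of $\pi_*B\to\MU_*B$ satisfies $y^N=0$.
\item The ring $\Sph\mm m$ is nilpotent over $H\Z$.
\item Every $\MU$-acyclic spectrum is $(\Sph\mm m)$-acyclic.
\end{enumerate}
\end{corollary}
\begin{proof}
Suppose that $m$ is squarefree. An $\E_\infty$-ring with $m=0$ is then a finite product of rings in each of which some prime $p$ is zero. By the Hopkins--Mahowald theorem~\cite{ACB}, such a factor receives an $\E_2$-map from $H\F_p$. So the ring is an $H\Z$-module, which gives (2) and (4). The ring map $\MU\to H\Z$ shows that (2) implies (3) and that (4) implies (5).

Now suppose that $p^2$ divides $m$. Then Theorem~\ref{thm:exponents} with $k=2$ contradicts (3). Moreover, $R_2$ is an algebra over $\Sph\mm m$. By Theorem~\ref{thm:bousfield}, the spectrum $IR_2$ is a non-zero $(\Sph\mm m)$-module which is $\MU$-acyclic, and this contradicts (5).
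\end{proof}

\end{document}
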